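\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\T}{\mathbb T}

\begin{document}

\title{The Sharp Nonlinear Threshold for Modulational Instability\\
in an Expanding Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prompted by the observation that domain growth can activate the modulational
instability of the nonlinear Schr\"odinger equation, we determine when it
actually does so. We consider a uniformly stretched periodic domain, of any
dimension, in which every nonconstant mode eventually becomes linearly unstable.
If the imaginary sound speed integrates to a finite comoving distance, we prove
that the uniform intensity is nevertheless nonlinearly stable for all time under
small analytic perturbations. For power-law ramps we classify stability in every
Gevrey class, and we find the exact critical constant in the decay of the Fourier
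coefficients. At and below this constant, arbitrarily small perturbations raise
the intensity more than ninefold. They do so by converging to an Akhmediev
breather, at a domain size that we compute.
\end{abstract}

\maketitle

\section{Introduction}

Pattern formation on growing domains has been studied extensively for
reaction-diffusion systems \cite{crampin,knobloch,vangorder}, where growth carries
successive wavenumbers into a Turing band. Law, Kevrekidis, Frantzeskakis and
Bishop \cite{law} proposed a counterpart for the focusing nonlinear Schr\"odinger
(NLS) equation. A plane wave of amplitude $u_0$ is subject to modulational
instability (MI) once the domain length exceeds $L_{\rm cr}=\sqrt2\pi/u_0$, and their
simulations show localized peaks forming after this length is crossed. Rapidly
expanding ring geometries have since been realized with (repulsive) Bose-Einstein
condensates \cite{eckel}.

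The condition $L>L_{\rm cr}$ comes from a linearization with frozen coefficients.
It does not say whether the instability has time to develop, since expansion also
moves each mode toward the long-wave end of the band, where growth is slow. Our
purpose here is to settle this competition for the full nonlinear equation. For
power-law ramps we obtain a necessary and sufficient condition for stability,
including the borderline case. On the unstable side we also identify the pattern
that appears.

Several earlier lines of work bear on this question. Integrated MI gain is a
familiar linear diagnostic in fiber optics \cite{karlsson}. Segur {\it et al.}
\cite{segur} proved that damping stabilizes the plane wave; there the unstable band
shrinks, whereas here it grows without bound. For constant coefficients, the
nonlinear stage of periodic MI is described by the Akhmediev breather
\cite{akhmediev,grinevich}, with higher harmonics slaved to the first \cite{chin}.
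Delayed loss of stability under a slow ramp is classical in finite dimensions
\cite{neishtadt}. The closest analytical results are sufficient conditions, in
analytic or Gevrey classes, for long-range scattering \cite{hkn,gv,shenwu}, for the
semiclassical focusing limit \cite{thomann}, and for Landau damping on an expanding
torus \cite{fajman}. From this literature we take the use of a decreasing radius of
regularity. We also adapt the phase-amplitude decomposition of Grenier
\cite{grenier} and the elimination of the zero mode used in \cite{fgl}. To our
knowledge, none of these works gives the stability threshold for the present
problem. Finding it requires a nonlinear estimate that loses an arbitrarily small
fraction of the linear gain, together with a matching instability theorem that
allows any number of unstable harmonics.

The paper is organized as follows. We first set up the model and state the
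classification. We then prove stability for general rapid ramps, prove breather
formation for general slow ramps, and combine the two. Finally, we apply the
result to expanding and contracting domains and give our conclusions.

\section{Results}

\subsection{Theoretical Background}

Consider a periodic box of side $L(t)$, stretched uniformly, with background
intensity $\rho(t)$. In the comoving variable
$y=2\pi x/L\in\T^d=(\mathbb R/2\pi\mathbb Z)^d$ the focusing NLS equation is
\begin{equation}
i\partial_t\psi=-(2\pi/L)^2\Delta_y\psi-|\psi|^2\psi+\frac{i\dot\rho}{2\rho}\psi .
\label{model}
\end{equation}
Mass conservation corresponds to $\rho\propto L^{-d}$, and injection of matter at
fixed amplitude to constant $\rho$. Equation (\ref{model}) is an exact reduction of
the equation with a parabolic potential and gain used in \cite{law},
$iu_t=-\Delta u-|u|^2u+Vu+i\zeta u$. Indeed, it results from the usual scaling ansatz
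\cite{castin} $u=e^{i\dot L|x|^2/4L}\psi(2\pi x/L,t)$ when $V=-\ddot L|x|^2/4L$ and
$\dot\rho/\rho=2\zeta-d\dot L/L$. Note that the untrapped simulations of \cite{law}
enlarge the domain by appending grid points. Our theorems concern uniform
stretching, as in \cite{crampin}.

Setting $\psi=\sqrt\rho\,e^{i\int\rho\,dt}v$ and $d\tau=(2\pi/L)^2dt$, we obtain
\begin{equation}
i\partial_\tau v+\Delta v+\tfrac12k(\tau)^2(|v|^2-1)v=0,\qquad
k=\frac{L\sqrt{2\rho}}{2\pi}=\frac{L}{L_{\rm cr}},
\label{nls}
\end{equation}
for $0\le\tau<\tau_\infty\le\infty$. We assume throughout that $k$ is positive,
nondecreasing and $C^1$. Linearizing about $v=1$, the amplitude $p$ and phase
$\theta$ of a mode $n\in\mathbb Z^d$ with $|n|=\xi$ satisfy
\begin{equation}
p'=\xi^2\theta,\qquad \theta'=(k^2-\xi^2)p .
\label{lin}
\end{equation}
The instantaneous growth rate is therefore
$\sigma(k,\xi)=\xi\sqrt{(k^2-\xi^2)_+}$, and $\sigma\le k\min(k,\xi)$.

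Write $\jb n=\max(1,|n|)$ and fix $r>d/2+1$. For $0<\gamma\le1$ and $\lambda\ge0$ we
measure perturbations by
\[
\|f\|_{\gamma,\lambda}^2=\sum_n\jb n^{2r}e^{2\lambda|n|^\gamma}|f_n|^2 .
\]
The case $\lambda=0$ is the Sobolev space $H^r$, and $\gamma=1$, $\lambda>0$ is an
analytic class. We call the uniform state {\it stable} in a norm if, whenever
$\delta=\|v(0)-1\|$ is small enough, the solution exists on $[0,\tau_\infty)$, obeys
$\sup_{\tau,y}\big||v|^2-1\big|\le C\delta$, and $|v|^2$ converges uniformly as
$\tau\to\tau_\infty$. We call it {\it unstable} if there are data with $\|v(0)-1\|$
arbitrarily small whose solutions reach $|v|^2>9$.

\medskip\noindent{\bf Theorem 1.} {\it Suppose that $k'>0$, $k\to\infty$, and
\begin{equation}
\mu(k):=\frac{d\tau}{dk}\sim\beta k^{\kappa-3}\qquad(k\to\infty)
\label{power}
\end{equation}
for some $\beta>0$ and $\kappa\in\mathbb R$.

(a) If $\kappa\ge1$, the uniform state is unstable in every norm
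$\|\cdot\|_{\gamma,\lambda}$.

(b) If $0<\kappa<1$, let
\begin{equation}
\lambda_*=\beta\int_1^\infty\sqrt{x^2-1}\,x^{\kappa-3}dx
=\frac\beta2\,{\rm B}\Big(\frac32,\frac{1-\kappa}2\Big),
\label{lstar}
\end{equation}
where ${\rm B}$ is the Beta function. The uniform state is stable if $\gamma=\kappa$
and $\lambda>\lambda_*$, or if $\gamma>\kappa$ and $\lambda>0$. It is unstable in all
other cases, including $\gamma=\kappa$, $\lambda=\lambda_*$.

(c) If $\kappa\le0$, it is stable in all these norms, and in particular in $H^r$.}

\medskip
In case (b), $\lambda_*|n|^\kappa$ is asymptotically the total linear gain
$\int\sigma\,d\tau$ of mode $n$. Thus mode coupling does not move the threshold, even
in the constant. Both halves of the proof use the following estimate, which holds
through the turning point $k=\xi$.

\medskip\noindent{\bf Lemma 1.} {\it Let $0<\eta<1$, $\xi\ge1$, and
\[
\omega^2=|k^2-\xi^2|+\eta^2k^2,\qquad
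c=\max\{\eta^2,\,1-(1-\eta^2)k^2/\xi^2\},\qquad
e=c\,\big(|p|^2+\xi^2|\theta|^2/\omega^2\big).
\]
Then $\eta\max(k,\xi)\le\omega\le\sqrt2\max(k,\xi)$, and along (\ref{lin}) we have
$e'\le2[\sigma+\eta k\min(k,\xi)]\,e$.}

\medskip\noindent{\it Proof.} The bounds on $\omega$ are immediate. With
$z=\xi\theta/\omega$, we have $p'=\xi\omega z$ and
$z'=\xi(k^2-\xi^2)p/\omega-(\omega'/\omega)z$. Hence
\[
e'\le\Big[\xi\Big|\omega+\frac{k^2-\xi^2}{\omega}\Big|
+2\max\Big(0,-\frac{\omega'}\omega\Big)+\frac{c'}c\Big]e .
\]
For $\xi\le k$, $c$ is constant, $\omega$ is nondecreasing, and the first term is at
most $2\xi\omega\le2\sigma+2\eta k\xi$. For $\xi>k$, we have $c=\omega^2/\xi^2$ and
$\omega'\le0$, so the last two terms cancel. The first then equals
$\xi\eta^2k^2/\omega\le\eta k^2$. $\square$

\subsection{Analysis I: Rapid Ramp, Frozen Intensity}

Here no power law is assumed. We require only that the ``horizon''
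\[
h=\int_0^{\tau_\infty}k\,d\tau=2\pi\int\frac{\sqrt{2\rho}}{L}\,dt
\]
be finite. Call $f\ge0$ on $[1,\infty)$ {\it quasiconcave} if $f$ is nondecreasing and
$f(\xi)/\xi$ is nonincreasing. Such functions are subadditive, and
\begin{equation}
0\le f(\xi_2)-f(\xi_1)\le f(\xi_1)(\xi_2-\xi_1)/\xi_1\qquad(\xi_1\le\xi_2).
\label{qc}
\end{equation}
A {\it gain function} is a function $G(\tau,\xi)$ that is quasiconcave in $\xi$, locally
Lipschitz in $\tau$ uniformly in $\xi$, and satisfies $-\partial_\tau G\ge\sigma(k,\xi)$.
One example is $\Gamma(\tau,\xi)=\int_\tau^{\tau_\infty}k\min(k,\xi)\,d\tau'$.

\medskip\noindent{\bf Theorem 2.} {\it Let $h<\infty$, let $G$ be a gain function, and
let $0<\epsilon<1$. The uniform state is stable in the Fourier $\ell^2$ norm with weights
\[
\jb n^r\exp\big[(1+\epsilon)G(0,\jb n)+\epsilon\Gamma(0,\jb n)\big].
\]
In particular, it is stable in $\|\cdot\|_{1,\lambda}$ for every $\lambda>0$.}

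\medskip\noindent{\it Proof.} The last assertion follows by taking $G=\Gamma$, since
$\Gamma(0,\xi)=o(\xi)$ by dominated convergence. Below, constants depend on the
ramp, $G$, $d$, $r$ and $\epsilon$, but not on $\tau$ or the data.

{\it Step 1: removing the phase.} The phase of $v$ need not stay small, so we
separate its low frequencies. Let $\Pi$ project onto $|n|\le k(\tau)$, let
$\Pi^\perp=1-\Pi$, and define a real function $\phi$ by
\[
\phi'=\Pi U,\qquad U=\tfrac12k^2(|v|^2-1)-|\nabla\phi|^2,\qquad\phi(0)=0 .
\]
Since $k$ is nondecreasing, $\phi_n=0$ whenever $|n|>k$. Put $v=(1+w)e^{i\phi}$ and
$w=p+iq$, with $p,q$ real. Then $U=k^2p+U_2$, where
$U_2=\frac12k^2|w|^2-|\nabla\phi|^2$, and (\ref{nls}) becomes
\begin{equation}
w'=i\Delta w-\Delta\phi+ik^2\Pi^\perp p+\mathcal T+F,\qquad
\phi'=k^2\Pi p+\Pi U_2 .
\label{sys}
\end{equation}
The nonlinear terms in the first equation are
\[
\mathcal T=-2\nabla\phi\cdot\nabla w,\qquad
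F=-w\Delta\phi+i\Pi^\perp U_2+iw\Pi^\perp U .
\]

{\it Step 2: the energy of one mode.} Under the linear part of (\ref{sys}), $p_n$ and
$\theta_n=q_n+\phi_n$ obey (\ref{lin}) with $\xi=|n|$. Let $e_n,c_n,z_n$ be as in
Lemma 1, with $c_0=\eta^2$, $z_0=0$ and $e_0=\eta^2|p_0|^2$. Set
\[
E_n=e_n+\eta^2c_n(|p_n|^2+|q_n|^2),\qquad
Y_n^2=|p_n|^2+|q_n|^2+|n|^2|\phi_n|^2/k^2 .
\]
Then $E_n$ is comparable to $Y_n^2$, with constants depending only on $\eta$. We claim
that the linear terms, including the time dependence of the coefficients, give
\begin{equation}
(E_n')_{\rm lin}\le[2\sigma(k,|n|)+5\eta k\min(k,|n|)]E_n .
\label{Elin}
\end{equation}
Since $c_n'\le0$, Lemma 1 leaves only $(|p_n|^2+|q_n|^2)'$ to consider. For $|n|>k$ it
equals $2k^2{\rm Re}\,\bar q_np_n$, which contributes at most $\eta k^2E_n$. For
$|n|\le k$ it equals $2|n|^2{\rm Re}\,\bar p_n\phi_n$. There
$|n||\phi_n|\le k(2|z_n|+|q_n|)$, so it contributes at most $3\eta k|n|E_n$. This proves
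(\ref{Elin}).

For $|n|>k$ we have $E_n=c_n(1+\eta^2)|p_n|^2+(1+\eta^2c_n)|q_n|^2$ and
$0\le1-c_n\le k^2/|n|^2$. Consequently, for all $n$,
\begin{equation}
E_n=(1+\eta^2)(|p_n|^2+|q_n|^2)+\tilde E_n ,
\label{split}
\end{equation}
where $\tilde E_n$ is a Hermitian form in $(p_n,q_n,|n|\phi_n/k)$ with coefficients
$O(\min(1,k/\jb n))$.

{\it Step 3: the weights.} Let $\epsilon_1=\epsilon/(1+h)$ and $\eta=\epsilon_1/5$, and define
\[
\Omega(\xi)=1+G(0,\xi)+\Gamma(0,\xi),\qquad \nu=\min(k,\xi)+\Omega(\xi),\qquad
\Psi=G+\epsilon_1\int_\tau^{\tau_\infty}k\nu\,d\tau' .
\]
These are quasiconcave in $\xi$. They satisfy $\nu\ge1$, $\Psi\le C\nu$ and
$\Psi(0,\xi)\le(1+\epsilon)G(0,\xi)+\epsilon\Gamma(0,\xi)+\epsilon$. Let $\nu_n,\Psi_n$ be their
values at $\xi=\jb n$. With $\|\cdot\|$ the $\ell^2$ norm, put
\[
W_n=\jb n^re^{\Psi_n},\qquad X=\|WY\|,\qquad D=\|\nu^{1/2}WY\|,\qquad
\mathcal E=\sum_nW_n^2E_n .
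\]
Then $X(0)\le C\delta$, $X\le D$, and $\mathcal E$ is comparable to $X^2$. Since
$\partial_\tau\Psi\le-\sigma-\epsilon_1k\nu$, (\ref{Elin}) shows that the weights and the linear
terms together contribute at most $-c_*kD^2$ to $\mathcal E'$, for some $c_*>0$. We now
show that the nonlinear terms contribute at most $CkXD^2$ when $X\le1$.

{\it Step 4: terms without derivative loss.} For $n=l+m$ we have
$\Psi_n\le\Psi_l+\Psi_m$ and $\nu_l\le\nu_n\max(1,\jb l/\jb n)$. It follows that
\[
\nu_n^{-1/2}W_n\nu_l\le C\nu_l^{1/2}(\jb l^r+\jb m^r)e^{\Psi_l+\Psi_m}.
\]
For nonnegative sequences $Y,Z$, Young's inequality and $r>d/2$ therefore give
\begin{equation}
\|\nu^{-1/2}W((\nu Y)*Z)\|\le C\|\nu^{1/2}WY\|\,\|WZ\|,\qquad
\|W(Y*Z)\|\le C\|WY\|\,\|WZ\| .
\label{prod}
\end{equation}
Set $S=k\,(\nu Y)*(Y+Y*Y)$. By (\ref{prod}) and the Cauchy-Schwarz inequality,
$\sum W_n^2Y_nS_n\le CkXD^2$.

We have $|(\Delta\phi)_l|\le k\nu_lY_l$ and $|(U_2)_n|\le Ck^2(Y*Y)_n$. Also $k\le\nu_n$ on
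the range of $\Pi^\perp$, $|n|\le\nu_n$ on the range of $\Pi$, and
$\nu(Y*Y)\le2(\nu Y)*Y$ by subadditivity. Hence
\[
|F_n|+|n|\,|(\Pi U_2)_n|/k\le CS_n .
\]
For the transport term, $|\mathcal T_n|\le Ck\sum_{l+m=n,\,|l|\le k}Y_l\,|m|Y_m$. In this sum
$|m|\le|n|+k$, so $\min(1,k/\jb n)|m|\le2\nu_m$. Therefore
$\min(1,k/\jb n)|\mathcal T_n|\le CS_n$. This bounds every nonlinear contribution except
that of $\mathcal T$ to the first term of (\ref{split}).

{\it Step 5: the transport term.} Regard $W$ as a Fourier multiplier. Since $W_n$ is
even in $n$, the remaining contribution is a constant multiple of
\[
{\rm Re}\,(Ww,\nabla\phi\cdot\nabla Ww)_{L^2}
+{\rm Re}\,(Ww,[W,\nabla\phi\cdot\nabla]w)_{L^2}.
\]
Integration by parts bounds the first term by $C\|\Delta\phi\|_\infty X^2\le CkX^3$. Here we
used $\sum\jb le^{\Psi_l}Y_l\le CX$, which holds as $r>d/2+1$. The second term is at most
\[
Ck\sum_{l+m=n}W_nY_n\,|W_n-W_m|\,\jb m\,Y_lY_m .
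\]
If $\jb l\le\jb m/2$, then $\jb n$ and $\jb m$ are comparable. By (\ref{qc}),
$|\log W_n-\log W_m|\le C\nu_m\jb l/\jb m$, and so
\[
|W_n-W_m|\jb m\le C(\nu_n\nu_m)^{1/2}W_m\jb le^{\Psi_l}.
\]
If $\jb l>\jb m/2$, we simply have $|W_n-W_m|\jb m\le CW_l\jb me^{\Psi_m}$. Young's
inequality bounds the two parts of the sum by $CkXD^2$ and $CkX^3$.

{\it Step 6: conclusion.} We have shown that $\mathcal E'\le-kD^2(c_*-CX)$. For small
$\delta$, a continuity argument gives $X\le C\delta$.

To justify the computation, first take $v(0)$ to be a trigonometric polynomial. The
spaces with weights $W(\tau)$ are algebras, uniformly in $\tau$, and the weights
decrease with $\tau$. Duhamel's formula and the usual tame product estimates give a
local solution, with any number of additional derivatives, which continues while
$\|Wv\|$ is bounded. All the sums above then converge absolutely. On a compact time
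interval $\phi$ has finitely many modes, so the bound on $X$ bounds $\phi$ and $\|Wv\|$.
The solution is therefore global. General data follow by Fourier truncation and
continuous dependence in $H^r$.

Finally, $\||v|^2-1\|_{H^r}\le C\delta$, and
\[
\partial_\tau|v|^2=-2\nabla\cdot\big(|1+w|^2\nabla\phi+{\rm Im}\,(1+\bar w)\nabla w\big)
\]
is $O(k\delta)$ in $H^{r-2}$. Since $h<\infty$, $|v|^2$ converges in $H^{r-2}$, and hence
uniformly by interpolation. $\square$

\subsection{Analysis II: Slow Ramp, Breather Train}

We now follow a single seed through the threshold, for the equation
\begin{equation}
i\partial_sv+\partial_x^2v+\tfrac12j(s)^2(|v|^2-1)v=0,\qquad x\in\T .
\label{slow}
\end{equation}
For constant $j=j_*>1$, it has the Akhmediev solution \cite{akhmediev}
\begin{equation}
\mathcal B(s,x)=\frac{\cosh(\sigma_*s+2i\varphi)+\sin\varphi\cos x}
{\cosh\sigma_*s-\sin\varphi\cos x},\qquad
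\cos\varphi=\frac1{j_*},\qquad\sigma_*=\tan\varphi=\sqrt{j_*^2-1}.
\label{AB}
\end{equation}
Its mean intensity is $1$, and $\mathcal B(0,0)=1+2\sqrt{1-j_*^{-2}}$.

Fix $J>1$. For a sequence $N\to\infty$, let $j=j_N(s)$ be increasing $C^1$ ramps on
$[0,S_N]$, with $0<j_N(0)<1$ and $j_N(S_N)=J$. Assume that
\begin{equation}
\int_0^{S_N}j^2ds=O(N),\qquad
\frac1N\frac{ds}{dj}\to f(j)\quad\hbox{uniformly on }[1,J],
\label{ramp}
\end{equation}
where $f$ is positive and continuous. Let $g(j)=\int_1^j\sqrt{x^2-1}\,f(x)\,dx$ for
$j\ge1$, and $g(j)=0$ for $j\le1$.

\medskip\noindent{\bf Theorem 3.} {\it Let $1<j_*<J$ and $\delta=e^{-Ng(j_*)}$. There are angles
$\alpha_N^0$ such that the following holds for the data
\begin{equation}
v(0,x)=\sqrt{1-\delta^2/2}+\delta e^{i\alpha_N}\cos x,\qquad
|\sin(\alpha_N-\alpha_N^0)|\ge1/N .
\label{seed}
\end{equation}
There are times $s_N$ with $j_N(s_N)\to j_*$, phases $\chi_N$ and shifts $x_N\in\{0,\pi\}$
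such that
\[
e^{-i\chi_N}v(s_N+s,x+x_N)\to\mathcal B(s,x)
\]
in $H^r$, uniformly for $s$ in bounded intervals. No earlier pattern occurs:
$\limsup_N\sup_{s\le s_N-T}\||v|^2-1\|_\infty\to0$ as $T\to\infty$.}

\medskip
For large $N$, the condition in (\ref{seed}) holds for at least one of $\alpha_N=0$ and
$\alpha_N=\pi/2$. The choice $j_N(s)=K(s/N)$ describes the first threshold crossing of
\cite{law} under slow growth. There is no restriction on $j_*$, so many harmonics may
be unstable, with growth rates exceeding that of the seed.

\medskip\noindent{\it Proof. Step 1: reduction.} The mean intensity is conserved and
equals $1$. Denote spatial means by $[\,\cdot\,]$. While $[v]\neq0$, write
$v=e^{i\vartheta}(a+w)$ with $[w]=0$ and $a=(1-[|w|^2])^{1/2}$. With
$V=\frac12j^2(|a+w|^2-1)$, one finds $\vartheta'={\rm Re}[Vw]/a$ and
\begin{equation}
w'=iw_{xx}+i\big(aV+Vw-[Vw]-\vartheta'w\big)
=:iw_{xx}+ij^2{\rm Re}\,w+j^2\mathcal N(w).
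\label{red}
\end{equation}
The term $\mathcal N$ has mean zero, is independent of $j$, and is at least quadratic.

For $0<R\le1$ we use the algebra norm $|w|_R=\sum|w_m|R^{-|m|}$. Put $\bar m=\max(2,|m|)$.
If $w,\tilde w$ have mean zero and norm at most $1/2$, then, uniformly in $R$,
\begin{equation}
\sum_{m\ne0}R^{-\bar m}|\mathcal N(w)_m-\mathcal N(\tilde w)_m|
\le C\max(|w|_R,|\tilde w|_R)\,|w-\tilde w|_R .
\label{lip}
\end{equation}
For $|m|\ge2$ this is the algebra property. For $|m|=1$, use that property with $R=1$,
together with $|w|_1\le R|w|_R$.

The coefficients of $({\rm Re}\,w,{\rm Im}\,w)$ obey (\ref{lin}) in the linear
approximation. By Lemma 1, their propagators satisfy, for each $\eta\in(0,1)$,
\begin{equation}
\|\Phi_m(s,s')\|\le C_{\eta,J}\exp\int_{s'}^s\big(\sigma(j,|m|)+\eta j^2\big),
\qquad m\ne0,\quad s'\le s .
\label{prop}
\end{equation}

{\it Step 2: the linear solution.} It is $w^{\rm lin}=\delta(P+iP')\cos x$, where
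$P''=(j^2-1)P$ and $P(0)+iP'(0)=e^{i\alpha_N}$. Let $s_1$ be the time at which $j=1$. As
$\eta$ is arbitrary, (\ref{ramp}) and (\ref{prop}) give $\|\Phi_1(s,0)\|\le e^{o(N)}$
uniformly for $s\le s_1$. The inverse obeys the same bound, since $\det\Phi_1=1$.

On $[s_1,S_N]$, let $P_+$ be the solution with $P_+(s_1)=1$ and $P_+'(s_1)=0$. Write
$\sigma_1=\sqrt{j^2-1}$ and $Q=P_+'/P_+$. Then $Q'=\sigma_1^2-Q^2$, so $0\le Q\le\sigma_1$.
Since $j'\le C/N$, wherever $\sigma_1-Q\ge\epsilon$ we have
$(\sigma_1-Q)'\le C/(N\epsilon)-\epsilon^2$. Therefore, uniformly,
\begin{equation}
\sigma_1-Q=O(N^{-1/3}),\qquad\log P_+=Ng(j)+o(N).
\label{wkb}
\end{equation}
A second solution is $P_-=P_+\int_s^{S_N}P_+^{-2}$. It satisfies $|P_-|+|P_-'|\le CN$,
because $P_+\ge1$ is increasing and $S_N-s_1\le CN$.

We can write $P=c_+P_++c_-P_-$, with $c_-=-P'(s_1)$ and
$c_+=P(s_1)+P_-(s_1)P'(s_1)$. Thus $|c_-|\le e^{o(N)}$. Moreover, $c_+$ is a real linear
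functional of $e^{i\alpha_N}$ whose norm is $e^{o(N)}$, from above and from below. Let
$\alpha_N^0$ be the direction of its kernel. Under (\ref{seed}), after a shift by $\pi$ if
necessary, $c_+>0$ and $\log c_+=o(N)$. Define $s_N$ by
\[
\delta c_+P_+(s_N)=a_*:=4\sin\varphi\cos^2\varphi .
\]
By (\ref{wkb}), this time exists for large $N$, and $j(s_N)\to j_*$.

{\it Step 3: slaving of the harmonics.} Choose $b\in(1/2,1)$ with
$b^2\ge(J^2-4)/(J^2-1)$. Then $\sigma(j,|m|)\le\bar m\,b\,\sigma(j,1)$ for all $m\ne0$ and
$j\le J$. For $s\le s_N$ set
\[
\Lambda=b\,\sigma(j,1)+2\eta j^2,\qquad R(s)=\exp\Big(-\int_s^{s_N}\Lambda\Big).
\]
By (\ref{prop}),
\begin{equation}
R(s)^{-\bar m}\,\|\Phi_m(s,s')\|\,R(s')^{\bar m}\le C\exp\Big(-\eta\int_{s'}^sj^2\Big).
\label{ker}
\end{equation}
Let $\mathcal Kw(s)=\int_0^s\Phi(s,s')j^2\mathcal N(w(s'))\,ds'$ and
$\|w\|_T=\sup_{s\le s_N-T}|w(s)|_{R(s)}$. For norms at most $1/2$, Eqs.~(\ref{lip}) and
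(\ref{ker}) give
\begin{equation}
\|\mathcal Kw-\mathcal K\tilde w\|_T\le C_1\max(\|w\|_T,\|\tilde w\|_T)\,\|w-\tilde w\|_T ,
\label{contr}
\end{equation}
with $C_1$ independent of $N$ and $T$.

We next estimate $w^{\rm lin}$. Fix $j_1\in(1,j_*)$. By (\ref{ramp}),
\[
-\log R\le N\big[b\,(g(j_*)-g(j))+C\eta+o(1)\big],
\]
with $C$ independent of $\eta$. By Step 2, the ratio $|w^{\rm lin}|/R$ for $j\le j_1$, and
the $P_-$ part of this ratio for $j\ge j_1$, are at most
\[
\exp\big\{-N\big[(1-b)(g(j_*)-g(j_1))-C\eta-o(1)\big]\big\}.
\]
Fix $\eta$ so small that this tends to zero and that $2\eta J^2<(1-b)\sigma(j_1,1)$. By
(\ref{wkb}), $Q-\Lambda\ge c_1>0$ for $j\ge j_1$ and large $N$. The $P_+$ part of the ratio
is then at most $Ce^{-c_1(s_N-s)}$. Altogether,
$\limsup_N\|w^{\rm lin}\|_T\le Ce^{-c_1T}$.

For large $T$ and $N$, the equation $w=w^{\rm lin}+\mathcal Kw$ is therefore solved by
contraction in the ball of radius $\epsilon_0=\min(1/2,1/(2C_1))$, and
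$\|w\|_T\le2\|w^{\rm lin}\|_T$. By uniqueness this is the solution of (\ref{red}). This
proves the last assertion of the theorem.

{\it Step 4: the limit.} Fix such a $T$ and move the origin of time to $s_N$. Locally
uniformly in $s$,
\[
j\to j_*,\qquad R\to R_*=e^{\Lambda_*s},\qquad
w^{\rm lin}\to w_*^{\rm lin}=a_*(1+i\sigma_*)e^{\sigma_*s}\cos x ,
\]
where $\Lambda_*=b\sigma_*+2\eta j_*^2<\sigma_*$. For $s\le-T$, $R$ stays away from $1$, so $w$ and
$w'$ are bounded in every Sobolev space. Every subsequence thus has a further
subsequence converging locally uniformly in $H^r$ to some $w_*$, with
$|w_*|_{R_*}\le\epsilon_0$. The decay in (\ref{ker}) lets us pass to the limit in each
Fourier coefficient:
\begin{equation}
w_*(s)=w_*^{\rm lin}(s)+\int_{-\infty}^s\Phi^*(s,s')\,j_*^2\,\mathcal N(w_*(s'))\,ds',
\label{limit}
\end{equation}
where $\Phi^*$ is the propagator for $j=j_*$. The estimate (\ref{contr}) also holds for
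this equation, so it has at most one solution in the ball.

It remains to show that the breather provides that solution. With
$z_\pm=e^{\sigma_*s\pm ix}$,
\[
e^{2i\varphi}\mathcal B
=\frac{1+e^{4i\varphi}z_+z_-+e^{2i\varphi}(z_++z_-)\sin\varphi}
{1+z_+z_--(z_++z_-)\sin\varphi}
=1+w_*^{\rm lin}+O(z_\pm^2).
\]
Let $w^{\mathcal B}$ be obtained from $\mathcal B$ as in Step 1. Since
$|z_\pm|_{R_*}=e^{(\sigma_*-\Lambda_*)s}$, it lies in the ball if $T$ was chosen large enough.
The $m$th coefficient of $w^{\mathcal B}-w_*^{\rm lin}$ is $O(e^{\bar m\sigma_*s})$ as
$s\to-\infty$, while (\ref{ker}) shows that $\Phi^*_m$ grows at a rate below
$\bar m\Lambda_*<\bar m\sigma_*$. The boundary term in Duhamel's formula therefore vanishes
at $-\infty$, and $w^{\mathcal B}$ solves (\ref{limit}).

Hence $w_*=w^{\mathcal B}$, and $e^{-i\chi_N}v(-T)\to\mathcal B(-T)$ in $H^r$ for suitable $\chi_N$.
Continuous dependence on the data and on the coefficient $j$ extends the convergence
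to every bounded interval. $\square$

\subsection{Analysis III: Power-Law Ramp, Sharp Threshold}

We can now prove Theorem 1.

{\it Stability.} Let $0<\kappa<1$ and $\bar\beta>\beta$. Choose $k_1$ such that
$\mu\le\bar\beta k^{\kappa-3}$ for $k\ge k_1$, and set
\[
G(\tau,\xi)=\bar\beta\int_k^\infty\sigma(x,\xi)\,x^{\kappa-3}dx
+\int_{\min(k,k_1)}^{k_1}x\min(x,\xi)\,\mu(x)\,dx,\qquad k=k(\tau).
\]
Since $k'=1/\mu$, we have $-\partial_\tau G\ge\sigma$. The second term is quasiconcave and
bounded. The first, divided by $\xi$, is nonincreasing in $\xi$. It also equals
\[
\bar\beta\,\xi^\kappa\int_{\max(1,k/\xi)}^\infty\sqrt{x^2-1}\,x^{\kappa-3}dx ,
\]
which is nondecreasing in $\xi$. Thus $G$ is a gain function, and
$G(0,\xi)\le(\bar\beta/\beta)\lambda_*\xi^\kappa+C$.

From (\ref{power}), $h<\infty$ and $\Gamma(0,\xi)\le C\xi^\kappa$. Taking $\bar\beta-\beta$ and
$\epsilon$ small in Theorem 2 proves stability for $\gamma=\kappa$, $\lambda>\lambda_*$. The norms
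with $\gamma>\kappa$, $\lambda>0$ are stronger, so stability holds in them too.

If $\kappa\le0$, then $\mu\le\bar\beta k^{-3}$ for some $\bar\beta$, and we use the same $G$ with
exponent $0$. Now $G$ is bounded and $\Gamma(0,\xi)\le C(1+\log\xi)$. Theorem 2, applied
with an index $r'\in(d/2+1,r)$ and small $\epsilon$, proves (c).

{\it Instability.} Let $\kappa>0$ and take any $M>1$. Multiplying the data by $\sqrt M$ is
equivalent, up to that factor and a time-dependent phase, to replacing $k$ by
$\sqrt M\,k$ in (\ref{nls}). This changes $\beta$ into $\beta_M=M^{1-\kappa/2}\beta$.

For a large integer $n$, consider solutions that depend only on $x=ny_1$, and put
$s=n^2\tau$, $j=\sqrt M\,k/n$ and $N=n^\kappa$. We obtain (\ref{slow}). By (\ref{power}), the
hypotheses (\ref{ramp}) hold for every $J$, with $f(j)=\beta_Mj^{\kappa-3}$. The
corresponding gain satisfies
\[
g(\infty)=M^{1-\kappa/2}\lambda_*>\lambda_*\quad(\kappa<1),\qquad
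g(\infty)=\infty\quad(\kappa\ge1).
\]
In every case that Theorem 1 declares unstable, we can therefore choose $j_*$ so large
that
\[
n^r\exp\big[\lambda n^\gamma-g(j_*)n^\kappa\big]\to0\quad(n\to\infty),\qquad
M\Big(1+2\sqrt{1-j_*^{-2}}\Big)^2>9 .
\]
The data (\ref{seed}), multiplied by $\sqrt M$, then satisfy
$\|v(0)-1\|_{\gamma,\lambda}\to\sqrt M-1$. By Theorem 3, their intensity exceeds $9$ for large
$n$, on a train of $n$ peaks along the $y_1$ direction. Since $M-1$ is arbitrarily
small, the proof is complete. $\square$

The argument also explains the endpoint. An arbitrarily small rise in the mean
intensity increases the gain of mode $n$ by a fixed multiple of $n^\kappa$, and no extra
power of $n$ in the norm can offset this.

\subsection{Examples: Expanding and Contracting Domains}

In physical variables $\mu=2\rho/(k^2\dot k)$, from which $\kappa$ can be read off.

{\it Expansion at fixed amplitude.} For $\rho=u_0^2$ and $L=L_{\rm cr}(t/t_c)^\alpha$, we find
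$\kappa=1/\alpha$ and $\beta=2u_0^2t_c/\alpha$. Linear growth, the law chosen in \cite{law}, is
thus the fastest power law that destabilizes the uniform state in analytic classes.
For $\alpha>1$, small perturbations with spectrum $\exp(-\lambda|n|^{1/\alpha})$ freeze when
$\lambda$ exceeds
\[
\lambda_*=\frac{u_0^2t_c}{\alpha}\,{\rm B}\Big(\frac32,\frac{\alpha-1}{2\alpha}\Big),
\]
and stability fails for $\lambda\le\lambda_*$. Exponential growth has $\kappa=0$, so Sobolev
smallness suffices.

{\it Expansion at fixed mass, $d=1$.} For $L\propto t^\alpha$ and $\rho\propto1/L$, we find
$\kappa=2/\alpha-2$. The state is unstable for $\alpha\le2/3$, has the threshold (\ref{lstar})
for $2/3<\alpha<1$, and is Sobolev stable for $\alpha\ge1$. For $\alpha<1$ this flow is
produced by the weakening trap $V=\alpha(1-\alpha)x^2/(4t^2)$.

{\it Contraction.} In the second experiment of \cite{law}, the perturbation wavelength
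is held fixed while $\rho\propto(t_0-t)^{-1}$. Modeled on a fixed periodic cell, this gives
$\kappa=0$. In that model sufficiently small seeds remain small up to $t_0$, so the
formation of peaks requires a seed of finite size. For a uniform, mass-conserving
contraction $L\propto(t_0-t)^\alpha$ in $d=3$, we find $\kappa=6-2/\alpha$, with transitions at
$\alpha=1/3$ and $\alpha=2/5$.

\section{Conclusions}

We have examined when a changing domain turns the MI of the NLS equation into an
actual pattern. Crossing the critical length is not sufficient. A finite horizon
protects small analytic perturbations for all time and in every dimension, even if
all nonconstant modes enter the unstable band. For power-law ramps, the dividing line
is exactly the integrated linear gain, and the line itself belongs to the unstable
side. There, a cosine seed develops into an Akhmediev breather at the size given by
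$g(j_*)=N^{-1}\log(1/\delta)$.

Some questions remain open. For ramps that are not asymptotic to power laws, we have
not shown that the condition of Theorem 2 is necessary. Our unstable data are specific
cosine seeds, and it would be of interest to treat random ones. We have followed these
solutions only through the first breather, and we have not treated the localized
trapped states that are also simulated in \cite{law}.

\end{document}
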